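# Coulomb Gases inside Ideal Conductors: Universal Finite-Size Terms in Any Dimension and Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jancovici and Téllez argued that a classical Coulomb system enclosed by ideal conductors has the finite-size corrections of a massless Gaussian field, with the opposite sign. We prove this for charged hard spheres at small fixed fugacity, at every temperature in dimension $d\ge3$ and at high temperature for $d=2$. In a container of general shape, the grand potential (in units of $k_BT$) is the logarithm of a regularized Gaussian partition function plus the integral of an exponentially local density. The universal term of a slab follows, with an exponentially small remainder. For a smooth cavity of size $R$ we obtain an expansion to all orders. It contains a single logarithm, $\zeta_D(0)\ln R$, and a single nonlocal term, given by the determinant of the Dirichlet Laplacian. The logarithm is $(1/6)\ln R$ for a disk and $-(1/48)\ln R$ for a ball. Polygons are also treated.

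**KEY WORDS:** Coulomb systems; finite-size effects; Debye screening; cluster expansion; spectral determinants.

## 1. INTRODUCTION

In a conducting classical fluid of charges, screening makes the charge correlations short-ranged and the potential correlations long-ranged. The grand potential $\Omega$ is therefore expected$^{(2,3)}$ to contain universal finite-size terms like those of a critical system.$^{(4)}$

For ideal conductor walls, Jancovici and Téllez$^{(1)}$ proposed that the universal part of $\beta\Omega$ is $\ln Z_G$, where $Z_G$ is the partition function of a massless Gaussian field with Dirichlet conditions. Their general argument is a formal change of variables in a functional integral. They also derived the slab correction from an assumption of perfect screening, and they checked the strip and the disk on two-dimensional models at one solvable temperature.

The closest later work is that of Torres and Téllez.$^{(5)}$ They treated general shapes in two and three dimensions with heat kernels, within the Debye–Hückel approximation, which replaces the sine-Gordon action by its quadratic part. Šamaj and Jancovici$^{(6)}$ derived the logarithmic term of a disk with a plain hard wall from sum rules. For the determinantal planar gas in a smooth confining potential, Byun, Hedenmalm, Wennman and Yoo$^{(7)}$ have proved an expansion to all orders. Screening itself was proved by Brydges and Federbush,$^{(8)}$ and in two dimensions by Yang.$^{(9)}$ We know of no proof of the relation of ref. 1 for a model which is not solvable. The difficulty is that, at fixed coupling, the corrections to the Debye–Hückel approximation are proportional to the volume, and so are far larger than the universal terms.

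Here we prove the relation for the restricted primitive model. The particles are hard spheres of diameter $a$ and charges $qe_j$, with $e_j=\pm1$. Both species have fugacity $z$. They occupy a bounded open set $D\subset\mathbb R^d$ whose complement is a grounded conductor. Their electrostatic energy is

$$q^2\sum_{i<j}e_ie_jG(x_i,x_j)+\frac{q^2}2\sum_j(G-G_0)(x_j,x_j),$$

where $G$ and $G_0$ are the Dirichlet and free-space Green functions of $-\Delta$. Let $\rho(x)$ be the distance from $x$ to the conductor. The wall repels each particle with a Boltzmann factor $w(\rho/a)$, where $w$ is smooth, $0\le w\le1$, $w=0$ on $[0,1]$ and $w=1$ on $[2,\infty)$. The smoothness of $w$ is used only in Section 4.

Lengths are measured in Debye units. This is the unit in which the fugacity equals $1/(2\epsilon)$, where $\epsilon=\beta q^2$. (For $d=2$, rescaling lengths by a factor $\lambda$ multiplies the fugacity by $\lambda^{2-\epsilon/4\pi}$.) Given $\alpha>0$, we call $D$ *regular* if

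$$|B(x,1)\setminus D|\ge\alpha\quad(x\notin D),\qquad |B(x,1)\cap\{0<\rho<t\}|\le t/\alpha\quad(x\in\mathbb R^d,\ t>0).\tag{1.1}$$

**Theorem.** *Fix $\alpha$, $w$ and the physical diameter of the particles. Suppose that $d\ge3$ and $\beta$ is arbitrary, or that $d=2$ and $\beta q^2$ is small enough. For every sufficiently small $z>0$, there are $C,c>0$ and a function $\nu$, with $\nu(t)=O(t^{d+1})$ at $0$ and $|\nu(t)-1|\le Ce^{-t}$, such that the following holds.*

*Let $\eta(D)=\sum_He^{-c\,\mathrm{diam}H}$, the sum running over the bounded components $H$ of the conductor. For every regular $D$ with $\eta(D)\le c$,*

$$\beta\Omega(D)=\frac12\int_0^\infty\nu(t)\,\mathrm{Tr}\,e^{t\Delta_D}\,\frac{dt}t+\int_{\mathbb R^d}F(y;D)\,dy,\tag{1.2}$$

*where $\Delta_D$ is the Dirichlet Laplacian. The density $F$ is bounded by $C$, is invariant under isometries, and vanishes when $\mathrm{dist}(y,D)\ge1$. If two such containers $D,D'$ coincide in $B(y,r)$, then*

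$$|F(y;D)-F(y;D')|\le C\,[e^{-cr}+\eta(D)+\eta(D')].\tag{1.3}$$

The first term of (1.2) is $\ln Z_G=-\frac12\ln\det(-\Delta_D)$ with an ultraviolet cutoff. By (1.3), it carries all the long-range dependence on the shape. We apply the theorem to three geometries, writing $p_b$ for the bulk pressure.

(a) **Slab.** Between two plates a distance $W$ apart, the grand potential $\omega$ per unit area satisfies

$$\beta\omega=-\beta p_bW+2P_0+\frac{\Gamma(d/2)\,\zeta(d)}{2^d\pi^{d/2}\,W^{d-1}}+O(e^{-cW}),\tag{1.4}$$

where $P_0/\beta$ is the surface tension.

(b) **Smooth cavity.** Let $D$ have a $C^\infty$ boundary and any topology, and let $\zeta_D$ be the spectral zeta function of $-\Delta_D$. For every $k\ge d$, as $R\to\infty$,

$$\beta\Omega(RD)=-\beta p_b|D|R^d+\sum_{j=0}^{k-1}R^{d-1-j}\int_{\partial D}P_j+\zeta_D(0)\ln R+\tfrac12\zeta_D'(0)+O(R^{d-1-k}).\tag{1.5}$$

Each $P_j$ is an invariant polynomial of dimension (length)$^{-j}$ in the curvatures of the wall and their derivatives. Its coefficients are non-universal, but do not depend on $D$. The two terms containing $\zeta_D$ are universal. With $\chi$ the Euler characteristic and $k_1,k_2$ the principal curvatures,

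$$\zeta_D(0)=\frac{\chi(D)}6\quad(d=2),\qquad \zeta_D(0)=\frac1{512\pi}\int_{\partial D}(k_1-k_2)^2-\frac{\chi(\partial D)}{96}\quad(d=3).\tag{1.6}$$

For $d=2$, $\int P_1$ is a multiple of $\chi(D)$. At fixed topology, the shape dependence of the constant term is then entirely universal.

(c) **Polygon.** For a polygon $D$ with interior angles $\theta_i$,

$$\beta\Omega(RD)=-\beta p_b|D|R^2+P_0|\partial D|R+\sum_i\Big[\frac{\pi^2-\theta_i^2}{24\pi\theta_i}\ln R+P_\angle(\theta_i)\Big]+\tfrac12\zeta_D'(0)+O(e^{-cR}),\tag{1.7}$$

where $P_\angle$ is a non-universal function of the angle alone.

One value of $\alpha$, and hence one range of parameters, serves for all large slabs, smooth cavities and convex polygons. For a nonconvex polygon, $\alpha$ depends on the angles.

Section 2 proves the theorem. The combination of a Mayer series, a sine-Gordon transformation and a contour expansion used there is due to Brydges and Federbush.$^{(8)}$ What we add is the exact decomposition (1.2), estimates which are uniform in the container and compare two containers, and the passage from locality to (1.5). Sections 3, 4 and 5 treat the three geometries.

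## 2. COULOMB GAS AND GAUSSIAN FIELD

In Debye units, $z\to0$ means $a\to0$. By the *dilute limit* we mean

- $a\to0$ with $\epsilon a^{2-d}$ fixed, if $d\ge3$;
- $\epsilon\to0$ with $0<a\le\epsilon$, if $d=2$.

We shall first fix a small splitting length $\ell$, and then fix $\epsilon$ and $a$ close enough to this limit. Constants never depend on the container, and those with a numerical subscript do not depend on $\ell$. All constants are uniform in the dilute limit, except those of Lemma 1(iii), Lemma 2 and their consequences. Primed kernels and measures refer to $D'$. In comparing $D$ with $D'$ we may assume that $r$ is large.

### 2.1. Splitting of the Coulomb potential

Let $A=-\Delta_D$, and let $p_t$ be the kernel of $e^{-tA}$, extended by zero. It lies between $0$ and the free heat kernel $p^0_t$. If $D$ and $D'$ coincide in $B(y,r)$, only Brownian bridges which leave that ball contribute to $p_t-p_t'$. Hence

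$$|p_t-p_t'|(x,x')\le C_0t^{-d/2}e^{-c_0(r^2+|x-x'|^2)/t},\qquad x\in B(y,2r/3).\tag{2.1}$$

Write $G=G_L+G_S$, with

$$G_L=A^{-1}(1+\ell^2A)^{-d},\qquad G_S=\ell^2\sum_{j=1}^d(1+\ell^2A)^{-j}=\int_0^\infty\varphi_S(t)e^{-tA}dt .$$

Here $0\le\varphi_S(t)\le C_0e^{-t/2\ell^2}$ and $\|G_S\|\le d\ell^2$. Define also

$$\mathcal B=(1+G_S)^{-1},\qquad \mathcal C=(G_L^{-1}+\mathcal B)^{-1}=(1+G_S)(1+\ell^2A)^{-d}(1+A)^{-1}.$$

Thus $\mathcal C=\int\varphi_C(t)e^{-tA}dt$ with $0\le\varphi_C(t)\le Ct^de^{-t/2}$.

Divide space into unit cubes $\square$, called cells. The identity $p_t(x,x')=\int p_{t/2}(x,x'')p_{t/2}(x'',x')dx''$ expresses $\mathcal C$ on $\square\times\square'$ as a superposition of products $f(x)\tilde f(x')$ with $|f|,|\tilde f|\le1$. The total mass of this superposition satisfies

$$\|\mathcal C\|_{\square\square'}\le C\int\varphi_C(t)\,t^{-d}(1+t)^{d/2}e^{-\mathrm{dist}(\square,\square')^2/8t}dt\le Ce^{-c\,\mathrm{dist}(\square,\square')}.\tag{2.2}$$

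By (2.1), the same argument gives $\|\mathcal C-\mathcal C'\|_{\square\square'}\le Ce^{-cr-c\,\mathrm{dist}(\square,\square')}$ for cells in $B(y,2r/3)$.

We shall twice use the forest formula.$^{(10,11)}$ For a smooth function $f$ of variables $\lambda_{ij}\in[0,1]$, $1\le i<j\le n$, it reads

$$f(1)=\sum_{\text{forests }\mathcal F}\int\prod_{ij\in\mathcal F}d\lambda_{ij}\ \Big(\prod_{ij\in\mathcal F}\partial_{ij}f\Big)(\lambda^{\mathcal F}).\tag{2.3}$$

Here $\lambda^{\mathcal F}_{ij}$ is the smallest parameter on the path from $i$ to $j$ in $\mathcal F$, or $0$ if there is no such path. At each level $\lambda$, the relation $\lambda^{\mathcal F}_{ij}\ge\lambda$ divides the indices into classes. In particular, $\lambda^{\mathcal F}$ is a convex combination of indicator matrices of partitions.

### 2.2. The short-range gas

Represent $G_L$ by a Gaussian field $\phi$ of covariance $G_L$, with average $\mathbb E_{G_L}$. At fixed $\phi$, the particles interact through the hard core and $\epsilon e_ie_jG_S$. Their fugacity is $v(x)e^{i\sqrt\epsilon\,e_j\phi(x)}/2\epsilon$, where

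$$v(x)=w(\rho/a)\exp\big[-\tfrac\epsilon2(G_S-G_0)(x,x)\big].$$

Let $\Psi_n$ be the Ursell functions of this short-range interaction. For $\xi=(x_1,e_1;\dots;x_n,e_n)$, put $\xi\cdot\phi=\sum e_j\phi(x_j)$. On such configurations in $D$, with $n\ge1$, define the signed measures

$$M=\frac{\epsilon^{1-n}}{2^nn!}\Psi_n\prod_jv(x_j)dx_j,\qquad M^0=\frac1{2^nn!}\sum_{\text{trees}}\prod_{ij}\big[-e_ie_jG_S(x_i,x_j)\big]\prod_jdx_j,\qquad M^1=M-M^0 .$$

For a finite set $X$ of cells, let $\|X\|$ be the smallest number of cells in a face-connected set containing $X$. Put $\mu(X)=e^{-m_0\|X\|}$, with $m_0$ so large that

$$\sum_{X\ni\square}\mu(X)e^{10\|X\|}\le1 .\tag{2.4}$$

Let $X_\xi$ be the set of cells occupied by $\xi$. For any of the measures above, $[M](x)$ denotes the density of $x_1$ under $e^{10n}\mu(X_\xi)^{-4}|M|(d\xi)$. A subscript $\ge2$ restricts a measure to $n\ge2$.

**Lemma 1.** *For small $\ell$, near the dilute limit:*

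*(i) $[M^0_{\ge2}]\le C_1\ell^2$ and $[M_{\ge2}]\le C_1\ell^2v$.*

*(ii) The number $\delta=\epsilon+\sup_{D,\square}\|[M^1]\|_{L^2(\square)}$ tends to $0$ in the dilute limit.*

*(iii) If $D,D'$ coincide in $B(y,r)$, and the measures are restricted to configurations in $B(y,2r/3)$, then $[M-M']+[M^0-M^{0\prime}]\le Ce^{-cr}$.*

*Proof.* Put $J(t)=1$ if $d\ge3$, and $J(t)=(1+1/\max(t,a^2))^{C_0\epsilon}$ if $d=2$. Comparing $D$ with the whole space in (2.1) gives $v\le CJ(\rho^2)$. It also shows that $v\to1$ uniformly at any fixed distance from the wall. By (1.1), $v\to1$ in $L^p(\square\cap D)$ for each finite $p$, uniformly in $\square$ and $D$.

We bound $\Psi_n$ scale by scale, as in ref. 10. Apply (2.3) to the product of the pair Boltzmann factors. As $\lambda_{ij}$ grows, switch each factor on in three stages: the times $t>a^2$ of $G_S$ in decreasing order, then the hard core, then the times $t<a^2$ all together. The tree terms add up to $\Psi_n$.

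Consider a level of the first stage, with time $t$. A class of $n'\ge2$ points contains $n'-1\ge n'/2$ links of the tree. Since $p_t$ is positive definite, the sum of $e_ie_jp_t(x_i,x_j)$ over the pairs of the class is at least $-(4\pi t)^{-d/2}$ per link. At a level of the third stage, the hard cores are respected within each class, so the energy is at least $-C\epsilon a^{2-d}$ per link. Integration over the levels gives

$$|\Psi_n|\le\sum_{\text{trees}}\prod_{ij}b(x_i-x_j),\qquad b(x)=CJ(0)1_{|x|<a}+C\epsilon\int\varphi_S(t)J(t)p^0_t(x)dt,\tag{2.5}$$

with $C$ independent of $\ell$.

On any tree, the weight in $[\,\cdot\,]$ is at most $e^{mn}\prod e^{m|x_i-x_j|}$, with $m=m(d)$. Integrating out a leaf therefore costs at most a constant times

$$\sup_x\ \epsilon^{-1}\int b(x-x')e^{m|x-x'|}v(x')dx' .$$

The hard-core part of this is $O(J(0)^2a^d/\epsilon)$, which tends to $0$. The rest of $b\,e^{m|x|}/\epsilon$ has a fixed integrable majorant with exponential decay, which is square integrable if $d=2$. For $d\ge3$, $v$ is bounded. In both cases, replacing $v$ by $1$ makes an error $o(1)$, and the cost is $O(\ell^2)+o(1)$. Since there are $n^{n-2}$ trees, (i) follows. The proof for $M^0$ is the same.

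For fixed $n$, a graph containing a cycle has an extra power of $\epsilon$. Hence $\epsilon^{1-n}\Psi_n$ differs from the tree sum in $M^0$ by $o(1)$, uniformly when the points stay a fixed distance apart. The majorants just used control the remaining configurations and the sum over $n$. Thus $[M^1]\to0$ in $L^1(\square)$, uniformly. Since $[M^1]\le C(1+v)$ is bounded in $L^4(\square)$, (ii) follows.

For (iii), add complex numbers of modulus at most $\iota\le1/n$ to the pair energies, and switch them on in a preliminary stage. Then

$$|\Psi_n|\le e^n\sum_{\text{trees}}\prod_{ij}\big[b(x_i-x_j)+\iota\big].\tag{2.6}$$

Inside $B(y,r)$, the weighted sums still converge with $\iota=ce^{-3mr}/n$. By (2.1), $G_S-G_S'$ and $v'/v-1$ are $O(e^{-c_1r/\ell})$ in $B(y,2r/3)$. For small $\ell$, Cauchy's inequality gives (iii) for $M$, and likewise for $M^0$. ∎

Define

$$k_s(u)=\frac{1-\cos su}{s^2},\qquad V_s(\phi)=\int M(d\xi)\,k_s(\xi\cdot\phi),\qquad Z_s=\mathbb E_{G_L}e^{-V_s}\qquad(0\le s\le\sqrt\epsilon).$$

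The Mayer series converges absolutely by Lemma 1. Charge symmetry then gives the exact formula

$$\beta\Omega=-\epsilon^{-1}\int M(d\xi)-\ln Z_{\sqrt\epsilon}.\tag{2.7}$$

Since $k_s(\xi\cdot\phi)\le n\sum_jk_s(\phi(x_j))$, Lemma 1(i) shows that the one-body term of $V_s$ dominates the others. Hence $V_s\ge0$. We write $\langle\cdot\rangle_s$ for the normalized average associated with $Z_s$.

### 2.3. The local density

In $\int M^0(d\xi)(\xi\cdot\phi)^2$, the sum over charges removes every tree except the path joining the two factors $\phi$. The paths give the geometric series for $(\phi,\mathcal B\phi)$. Consequently

$$V_0=\tfrac12(\phi,(\mathcal B+\mathcal B^1)\phi),\qquad(\phi,\mathcal B^1\phi)=\int M^1(d\xi)(\xi\cdot\phi)^2,$$

and $Z_0^{-2}=\det(1+\mathcal BG_L)\det(1+\mathcal B^1\mathcal C)$.

The logarithm of the first determinant is $\mathrm{Tr}\,\Phi(A)$, where $\Phi(A)=\ln(1+A^{-1})-\ln(1+G_S)$. The function $-\Phi'(\lambda)$ is rational and is $O(\lambda^{-d-2})$ at infinity. It has a simple pole of residue $1$ at $0$ and a simple pole at $-1$. For small $\ell$, its other poles have real part below $-1$. Its inverse Laplace transform $\nu$ therefore has the properties stated in the theorem, and $\frac12\mathrm{Tr}\,\Phi(A)$ is the first term of (1.2).

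Let $\vartheta_y(x)=\vartheta(x-y)$, where $\vartheta$ is smooth, radial, supported in the unit ball and of integral $1$. Integrating $\partial_s\ln Z_s$ in (2.7), we obtain (1.2) with

$$F(y;D)=\int M(d\xi)\,\vartheta_y(x_1)\Big[-\frac1\epsilon+\int_0^{\sqrt\epsilon}\langle\partial_sk_s(\xi\cdot\phi)\rangle_s\,ds\Big]+\frac12\int_0^1\mathrm{Tr}\big[\vartheta_y\mathcal B^1\mathcal C(1+\lambda\mathcal B^1\mathcal C)^{-1}\big]d\lambda .\tag{2.8}$$

This definition does not involve the cells, so $F$ is invariant under isometries. Its locality rests on the following estimate.

**Lemma 2.** *Let $0<s\le\sqrt\epsilon$, let $\xi$ have $n$ points, and let $|\mathrm{Re}\,\kappa|\le2$ and $|\mathrm{Im}\,\kappa|\le1/n$. For containers as in the theorem, uniformly in $s$,*

$$|\langle e^{i\kappa\xi\cdot\phi}\rangle_s|\le Ce^{6n}\mu(X_\xi)^{-1}.$$

*If $D,D'$ coincide in $B(y,r)$ and $\xi$ lies in $B(y,r/4)$, the two averages differ by at most this bound times $e^{-cr}+\eta(D)+\eta(D')$.*

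*Proof of the theorem.* The function $\kappa\mapsto\langle k_\kappa(\xi\cdot\phi)\rangle_s$ is entire, and $|\kappa|\ge1/n$ on the boundary of the rectangle in Lemma 2. The maximum principle and Cauchy's inequality at $\kappa=s$ transfer both bounds to $\langle\partial_sk_s(\xi\cdot\phi)\rangle_s$, with an extra factor $Cn^3$. The weight in $[M]$ absorbs these factors and leaves $\mu(X_\xi)^3$ to spare. This is $O(e^{-cr})$ if $\xi$ leaves $B(y,r/4)$. Together with Lemma 1(iii), this proves boundedness and (1.3) for the first term of (2.8).

The kernel of $\mathcal B^1$ is a measure satisfying $\sum_{\square'}|\mathcal B^1|(\square\times\square')e^{\mathrm{dist}(\square,\square')}\le C\delta$. By (2.2), the Neumann series for the second term is a convergent sum over closed chains of cells, with weights decaying exponentially in their length. Chains which leave $B(y,r/2)$ contribute $O(e^{-cr})$. In the other chains, we replace the factors of $D$ by those of $D'$ one at a time, at a total cost $O(e^{-cr})$. ∎

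The rest of this Section proves Lemma 2.

### 2.4. Contours

Call a cell *interior* if the closed cube of $3^d$ cells around it lies in $D$. Let $\Lambda$ be the set of interior cells. A bar denotes the average over a cell, and $\|\cdot\|_\square$ the $L^2$ norm on it.

Let $\Theta(u)$ be the probability that $|u+\mathcal N|<\pi/s$, where $\mathcal N$ is a standard normal variable. This function is entire, and its translates by $(2\pi/s)\mathbb Z$ add up to $1$. Insert $1=\sum_{h_\square}\Theta(\bar\phi_\square-h_\square)$ in each interior cell, and set $h=0$ in all other cells.

Let $g$ be the convolution of $h$ with a fixed mollifier of radius $1/4$. Put

$$\phi=\psi+g,\qquad u=\phi-h,\qquad \mathcal L=-\Delta(1-\ell^2\Delta)^d .$$

Since $g\in C_c^\infty(D)$, we have $G_L^{-1}g=\mathcal Lg$. By periodicity, $V_s(\phi)=V_s(u)$. Translating the Gaussian measure and changing its covariance to $\mathcal C$ gives

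$$Z_s=\det(1+\mathcal BG_L)^{-1/2}\sum_h\mathbb E_{\mathcal C}\mathcal W,\qquad\mathcal W=e^{-\frac12(g,\mathcal Lg)-(\psi,\mathcal Lg)}\prod_\square I_\square\prod_Xe^{U_X},\tag{2.9}$$

where

$$I_\square=\Theta(\bar u_\square)\exp\int_{\square\cap D}\big[\tfrac12\psi^2-k_s(u)\big],$$

$$U_X=\int_{X_\xi=X}M^0_{\ge2}(d\xi)\big[\tfrac12(\xi\cdot\psi)^2-k_s(\xi\cdot u)\big]-\int_{X_\xi=X}M^1(d\xi)\,k_s(\xi\cdot u).$$

The factor $\Theta$ is omitted if $\square\notin\Lambda$.

We call $h$ *admissible* if it takes values in $(2\pi/s)\mathbb Z$, vanishes far away, and has no jump across a face between two non-interior cells. The functions in (2.9) are the admissible ones which also vanish on each bounded face-connected component of $\Lambda^c$. This last condition is dropped for now and restored in Section 2.6.

Mark the vertices of the grid around which $h$ is not constant, and join two marked vertices if they belong to a common cell. A *contour* $\gamma$ consists of a component of marked vertices, the cells containing them, and the jumps of $h$ across the faces containing them. These jumps form a closed lattice one-form. Since $d\ge2$, they are the jumps of a unique admissible $h_\gamma$, which vanishes outside the bounding box of $\gamma$.

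The formula $h=\sum h_\gamma$ is thus a bijection between admissible functions and families of contours with no common cell. The functions $g-h$ and $\mathcal Lg$ vanish outside the contours. On each contour they depend on that contour only.

Let $\mathcal E$ be the sum of the squared jumps of $h$, and $\mathcal E_\square$ the part coming from faces that touch $\square$. On $\square$ we have $|g-h|^2+|\mathcal Lg|^2\le C\mathcal E_\square$. On a contour cell, $\mathcal E_\square\ge4\pi^2/s^2$. Put

$$T_\square=\|\psi\|^2_{L^4(\square)}+\mathcal E_\square ,$$

and let a subscript $X$ denote a sum over the cells of $X$.

### 2.5. Bounds on the weights

The function $\sqrt{2k_s}$ is $1$-Lipschitz, so $\int_\square k_s(u)\ge\frac12k_s(\bar u)-\frac12\|u-\bar u\|_\square^2$. Moreover $\Theta(\bar u)\le\exp[-\frac12(|\bar u|-\pi/s)_+^2]$, and

$$\tfrac12k_s(\bar u)+\tfrac12(|\bar u|-\pi/s)_+^2\ge c_2\bar u^2$$

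for a numerical constant $0<c_2\le\frac12$. Hence $I_\square\le e^{Q_\square}$, with

$$Q_\square=\tfrac12\|\psi\|_\square^2+1_{\square\in\Lambda}\big(\|u-\bar u\|_\square^2-c_2\|u\|_\square^2\big).$$

The next four bounds hold after adding to the real field $\psi$ any complex function of modulus at most $1$. The right-hand sides are evaluated at the real field.

$$|I_\square|\le Ce^{Q_\square+C\sqrt{T_\square}},\tag{2.10a}$$

$$|I_\square-1|\le C\delta(1+T_\square)^2e^{Q_\square+C\sqrt{T_\square}}\quad\text{outside the contours},\tag{2.10b}$$

$$|U_X|\le\mu(X)^3\big[C_2\ell^2(1+\|\psi\|_X^2+\mathcal E_X)+C\delta(1+T_X)\big],\tag{2.10c}$$

$$|U_X|\le C\delta\,\mu(X)^3(1+T_X)^2 .\tag{2.10d}$$

For (2.10a), the shift changes the exponent of $I_\square$, and the exponent in the bound on $\Theta$, by terms at most linear in $|\psi|$ and $|u|$. For the other bounds we use, for complex $u$,

$$|k_s(u)|\le|u|^2e^{|\mathrm{Im}\,u|},\qquad|k_s(u)-\tfrac12u^2|\le s^2|u|^4e^{|\mathrm{Im}\,u|},$$

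together with $|1-\Theta(u)|\le Cs^2(1+|u|^2)$ for $|\mathrm{Im}\,u|\le1$.

Outside the contours, $u=\psi$ and $Q_\square\ge0$. These inequalities then give (2.10b) when $\delta(1+T_\square)^2\le1$, and (2.10a) gives it otherwise. Lemma 1(i), (ii) and the Schwarz inequality give (2.10c). If $X$ meets no contour, the quadratic terms cancel in the $M^0$ integral, which gives (2.10d). If $X$ meets a contour, then $\delta\mathcal E_X\ge1$ and (2.10d) follows from (2.10c).

The following inequality controls large fields and suppresses contours, in any regular container.

**Lemma 3.** *Let $h$ be admissible, let $S$ be a set of cells containing its contours, and let $0\le m_\square\le2$. Put*

$$Q=-\tfrac12(g,\mathcal Lg)-(\psi,\mathcal Lg)+\sum_{\square\in S}Q_\square+2C_2\ell^2\sum_\square m_\square(\|\psi\|^2_\square+\mathcal E_\square).$$

*If $\ell$ is small, then for every $\psi$ in the form domain of $\mathcal C^{-1}$,*

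$$\tfrac12(\psi,\mathcal C^{-1}\psi)-Q\ge c_3\big[(\psi,\mathcal C^{-1}\psi)+\mathcal E\big].\tag{2.11}$$

*Proof.* All constants in this proof are independent of $\ell$. Extend $\psi$ by zero. Write $\mathcal L=-\Delta+\Delta^2\Pi(-\Delta)$, where the polynomial $\Pi$ has nonnegative coefficients. Since $\nabla g$ has compact support in $D$,

$$\mathcal H:=(\psi,G_L^{-1}\psi)+2(\psi,\mathcal Lg)+(g,\mathcal Lg)=\|\nabla\phi\|^2+\|\Pi(A)^{1/2}(A\psi-\Delta g)\|^2\ge\|\nabla\phi\|^2 .$$

We have $\|u-\bar u\|_\square^2\le\pi^{-2}\|\nabla\phi\|_\square^2$ and $\mathcal B\ge1-d\ell^2$. Also $u=\psi$ outside $S$. The left side of (2.11) is therefore at least

$$\tfrac14\mathcal H+c_2\|u\|_\Lambda^2-C\ell^2(\|\psi\|^2+\mathcal E).\tag{2.12}$$

A non-interior cell belongs to a cube of $3^d$ non-interior cells whose central cell meets the conductor. On this cube $h$ is constant. By (1.1), $u$ vanishes on a part of it of volume at least $\alpha$. Poincaré's inequality gives $\|u\|^2_{\Lambda^c}\le C\|\nabla\phi\|^2$.

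For two cells with a common face,

$$|h_\square-h_{\square'}|\le|\bar u_\square|+|\bar u_{\square'}|+C\|\nabla\phi\|_{\square\cup\square'},$$

so $\mathcal E\le C(\mathcal H+\|u\|^2_\Lambda)$. Finally, $\|g-h\|^2+(g,\mathcal Lg)\le C\mathcal E$ and $(\psi,G_L^{-1}\psi)\le2\mathcal H+2(g,\mathcal Lg)$. Altogether,

$$\|\psi\|^2+(\psi,\mathcal C^{-1}\psi)+\mathcal E\le C(\mathcal H+\|u\|_\Lambda^2).$$

For small $\ell$, this and (2.12) give (2.11). ∎

### 2.6. Cluster expansion

Introduce the generating function

$$\mathcal Z(\lambda,\kappa)=\sum_he^{i\kappa\xi\cdot g}\,\mathbb E_{\mathcal C}\big[\mathcal W\,(1+\lambda e^{i\kappa\xi\cdot\psi})\big],\qquad|\lambda|\le\delta e^{-3n}\mu(X_\xi).$$

When $h$ is summed as in (2.9), $\langle e^{i\kappa\xi\cdot\phi}\rangle_s=\partial_\lambda\mathcal Z(\lambda,\kappa)/\mathcal Z(0,0)$. The factor $e^{i\kappa\xi\cdot g}$ is a product over the contours, and its modulus is at most $e^{s\mathcal E}$.

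Expand $I_\square=1+(I_\square-1)$ outside the contours, expand $e^{U_X}=1+(e^{U_X}-1)$, and expand the source factor. A term of the result is a collection of *items*: contours, selected cells, selected sets $X$, and possibly the source, which occupies $X_\xi$. Items that share cells are grouped into *blocks*. The factor of a block depends only on its own contours and on $\psi$ in its own cells. The only constraint between blocks is that they are disjoint.

Assign to the items the following weights:

- $C^{|\gamma|}e^{-c\mathcal E(\gamma)}$ to a contour with $|\gamma|$ cells;
- $C\delta$ to a selected cell;
- $C\delta\mu(X)$ to a selected set or a source occupying $X$.

**Lemma 4.** *Take disjoint blocks, and a covariance obtained from $\mathcal C$ by deleting the couplings between the classes of a partition of the blocks, or a convex combination of such covariances. Take the supremum of the modulus of the product of the block factors over complex shifts of modulus at most $1$. For suitable $C,c$, its Gaussian average is at most the product of the weights of the items.*

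*Proof.* Let $S$ consist of the contour cells and the selected cells. Let $N$ be $|S|$ plus the number of selected sets, the source included. Put

$$m_\square=1_{\square\in S}+\sum_{\text{selected }X\ni\square}\mu(X).$$

By (2.4), $m_\square\le2$ and $\sum m_\square\le N$.

Use (2.10), the bound $|e^U-1|\le|U|e^{|U|}$, and the bound $(1+T)^2\le C\mu^{-2}e^{\tau\mu T/2}$, where $\tau>0$ is a small constant chosen below. For small $\delta$, the supremum is at most the product of the factors $\delta$ and $\mu(X)$ in the weights, times

$$C^N\exp\Big[Q+\tau\sum_\square m_\square T_\square+s\mathcal E\Big].$$

If the source is present there is a further factor $\exp[n^{-1}\sum_j|\psi(x_j)|]$, each of whose moments is bounded. We apply Hölder's inequality, with an exponent $p>1$ close to $1$ on $e^Q$.

By (2.11),

$$\tfrac12(\psi,\mathcal C^{-1}\psi)-pQ\ge\tfrac12c_3(\psi,\mathcal C^{-1}\psi)+pc_3\mathcal E .$$

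The Hessian $Q''$ satisfies $0\le Q''\le C\sum m_\square1_\square$, so $\mathrm{Tr}\,\mathcal CQ''\le CN$. The Gaussian integral is therefore bounded by

$$\mathbb E_{\mathcal C}e^{pQ}\le\det(1-p\,\mathcal CQ'')^{-1/2}e^{-pc_3\mathcal E}\le e^{CN-pc_3\mathcal E}.$$

For a partition, the average factorizes, and this bound applies to each class. Since $Q''\ge0$, the function $e^{pQ}$ is a positive mixture of exponentials of real linear functionals. Its average is thus convex in the covariance, and the bound extends to convex combinations.

It remains to treat the seminorm $Y=(\sum m_\square\|\psi\|^2_{L^4(\square)})^{1/2}$. We have $\mathbb EY^2\le CN$. By (2.2), $Y$ is a supremum of linear functionals of variance at most $C$. The Gaussian concentration inequality$^{(13)}$ gives $\mathrm{Prob}(Y>\mathbb EY+t)\le e^{-t^2/2C}$. For small $\tau$, the moment of $e^{\tau Y^2}$ needed in Hölder's inequality is then at most $e^{CN}$. The terms $\tau\sum m_\square\mathcal E_\square$ and $s\mathcal E$ are absorbed by $c_3\mathcal E$. ∎

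*Proof of Lemma 2.* A contour has at most $Cs^2\mathcal E$ cells. By this and (2.4), the sum of (weight)$\,\times\,e^{10\|X\|}$ over all items containing a given cell is at most $C\delta$, where $X$ is the set of cells of the item. Summing over spanning trees of overlapping items gives the same bound for blocks, with $e^{9\|X\|}$.

Now apply (2.3) to the covariances between blocks. This writes $\mathcal Z$ as the partition function of disjoint polymers $X$, with activities $\mathcal K(X)$. A polymer consists of blocks joined by a tree of links $\int\mathcal C(x,x')\,\delta^2/\delta\psi(x)\delta\psi(x')$.

Localize the ends of the links in cells, and use the product decomposition in (2.2). If $n_\square$ ends fall in $\square$, Cauchy's inequality with total radius $\frac12$ costs $\prod(2e)^{n_\square}n_\square!$. For a block with $|X|$ cells and $j$ ends, the sum of $\prod n_\square!$ over the placements of the ends is

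$$j!\binom{j+|X|-1}{j}\le j!\,2^{j+|X|}.$$

There are $(k-2)!/\prod(j_i-1)!$ trees on $k$ blocks with degrees $j_i$, and the sum over labelled blocks carries a factor $1/k!$. Using Lemma 4 and (2.2), and summing from the leaves inward, we get

$$\sum_{X\ni\square}|\mathcal K(X)|\,e^{2|X|+c\,\mathrm{diam}X}\le\sum_{k\ge1}(C\delta)^k .\tag{2.13}$$

The theorem of Kotecký and Preiss$^{(12)}$ applies when the left side is at most $1$. It states that $\ln\mathcal Z$ is a sum over clusters of overlapping polymers, with terms analytic in the activities. It also states that the sum of $|\text{term}|\,e^{c\,\mathrm{diam}}$ over the clusters containing a given cell is at most $1$. Scaling the activities improves this bound to $C\delta$. Hence

$$\text{the clusters of diameter}\ge t\text{ whose bounding box contains a given point contribute at most }C\delta e^{-ct}.\tag{2.14}$$

A cluster depends on $(\lambda,\kappa)$ only if its bounding box contains a point of $\xi$. For small $\delta$, it follows that $|\ln[\mathcal Z(\lambda,\kappa)/\mathcal Z(0,0)]|\le n$.

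Next we compare $D$ with $D'$. By (2.14), the clusters which depend on $(\lambda,\kappa)$ and leave $B(y,r/2)$ contribute $O(ne^{-cr})$. Inside that ball, the two containers have the same items, and we change the data in two steps.

First interpolate linearly between the measures $M^0,M^1$ of the two containers. By Lemma 1(iii), (2.10) holds with doubled constants for a complex interpolation parameter of modulus up to $ce^{cr}$. Cauchy's inequality then gains a factor $Ce^{-cr}$.

Then interpolate linearly between $\mathcal C$ and $\mathcal C'$. Lemma 4 remains valid, by convexity and by Lemma 3 for each container. The derivative inserts one more link, with kernel $\mathcal C'-\mathcal C$. Using the other half of the Cauchy radius, this link costs $C|X|^2e^{-cr}$.

Thus $\mathcal K-\mathcal K'$ is $O(e^{-cr})$ in the norm (2.13). By analyticity in the activities, the two values of $\ln[\mathcal Z(\lambda,\kappa)/\mathcal Z(0,0)]$ differ by $O(ne^{-cr})$.

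Finally we restore the condition that $h$ vanishes on each bounded component of $\Lambda^c$. Each such component contains a bounded component $H$ of the conductor. Impose the condition by averaging $\exp[i\theta_Hs\,h(H)/2\pi]$ over $\theta_H\in[0,2\pi]$. This multiplies each contour by a phase, so all the bounds above are unchanged. Only clusters whose bounding box contains $H$ depend on $\theta_H$. By (2.14), the averaging multiplies $\mathcal Z$ by $1+O(\eta(D))$.

Cauchy's inequality in $\lambda$ now gives both statements of Lemma 2. ∎

## 3. SLAB

From here on, all the parameters of the gas are fixed. We define $\omega$ as the limit of $\Omega/L^{d-1}$ for the box $(0,L)^{d-1}\times(0,W)$ as $L\to\infty$.

By (1.3), $F$ has a limit when boxes grow to the whole space, to the half-space $y_d>0$, or to the slab. Call these limits $F_b$, $F_h(y_d)$ and $F_W(y_d)$. The function $F_h-F_b1_{y_d>0}$ decays exponentially. For $-1\le y_d\le W+1$,

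$$F_W(y_d)=F_h(y_d)+F_h(W-y_d)-F_b+O(e^{-cW}).$$

Per unit area, the second term of (1.2) is therefore an affine function of $W$, up to $O(e^{-cW})$.

By Poisson summation, the heat trace per unit area is

$$(4\pi t)^{-(d-1)/2}\Big[\frac W{\sqrt{4\pi t}}-\frac12+\frac{2W}{\sqrt{4\pi t}}\sum_{n\ge1}e^{-n^2W^2/t}\Big].$$

The limit $L\to\infty$ can be taken under the integral in (1.2) by dominated convergence. The first two terms in the bracket give another affine function of $W$. In the last term, replacing $\nu$ by $1$ makes an error $O(e^{-cW})$, and leaves

$$\frac W{(4\pi)^{d/2}}\sum_{n\ge1}\int_0^\infty t^{-d/2-1}e^{-n^2W^2/t}dt=\frac{\Gamma(d/2)\,\zeta(d)}{2^d\pi^{d/2}W^{d-1}} .$$

This proves (1.4).

## 4. SMOOTH CAVITY

For large $R$, the cavity $RD$ is regular and $\eta(RD)=O(e^{-cR})$. We expand the two terms of (1.2) in turn. The first is handled by a standard heat kernel calculation, of the kind used in ref. 5. The main point is to show that the second produces only integer powers of $R$ with local coefficients.

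### 4.1. The Gaussian term

As $t\to0$, the trace $K(t)=\mathrm{Tr}\,e^{t\Delta_D}$ has the expansion$^{(14)}$ $K(t)\sim\sum_ja_jt^{(j-d)/2}$. Here $a_0=(4\pi)^{-d/2}|D|$. For $j\ge1$, $a_j$ is the integral over $\partial D$ of an invariant curvature polynomial of dimension (length)$^{1-j}$. One has $\zeta_D(0)=a_d$, and

$$a_2=\frac{\chi(D)}6\quad(d=2),\qquad a_3=-\frac1{1536\pi}\int_{\partial D}\big[7(k_1+k_2)^2-10(k_1^2+k_2^2)\big]\quad(d=3).$$

With the Gauss–Bonnet theorem, these give (1.6).

For large $\mathrm{Re}\,\sigma$,

$$\int_0^\infty t^{\sigma-1}\nu(t)K(t/R^2)dt=R^{2\sigma}\Gamma(\sigma)\zeta_D(\sigma)+\int_0^\infty t^{\sigma-1}[\nu(t)-1]K(t/R^2)dt .$$

Insert the expansion of $K$ in the last integral and continue to $\sigma=0$. In the half-plane $\mathrm{Re}\,\sigma>-d-1$, the Mellin transform of $\nu-1$ has only the pole $-1/\sigma$. Its contribution cancels the pole of $\Gamma(\sigma)\zeta_D(\sigma)$. For $k\ge d$ we obtain

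$$\frac12\int_0^\infty\nu(t)K(t/R^2)\frac{dt}t=\zeta_D(0)\ln R+\tfrac12\zeta_D'(0)+\sum_{j\le k}\nu_ja_jR^{d-j}+O(R^{d-k-1}),\tag{4.1}$$

where the numbers $\nu_j$ depend only on $\nu$.

### 4.2. Small deformations of a wall

Fix a smooth convex body $D_1$ which coincides with $\{x_d>0\}$ in $B(0,4)$, and put $D_r=rD_1$. Let $f$ be a smooth function of $x_\parallel=(x_1,\dots,x_{d-1})$, supported in $|x_\parallel|\le3r$, with $\|f\|_{C^2}\le ca$. Let $D_r[f]$ be obtained by replacing the flat part of the wall by the graph of $f$. For large $r$ this container is regular, and its complement is connected.

Suppose that $f$ depends on finitely many parameters. We call a quantity *tame* if it is smooth in these parameters, and it and each of its derivatives are bounded by some power of $r$.

**Lemma 5.** *If $f$ and all its spatial derivatives are tame, then $F(y;D_r[f])$ is tame, uniformly in $y$.*

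*Proof.* Map $D_r$ onto $D_r[f]$ by adding to $x_d$ the function $f(x_\parallel)$ times a cutoff in $x_d$ supported in $x_d<a/4$. This map is the identity on a neighbourhood of the region accessible to the particles.

After the associated unitary transformation, $A$ is given by a form on $H^1_0(D_r)$ with tame coefficients. Its coercivity constant is at least a negative power of $r$. The resolvent identity shows that $A^{-1}$, $(1+A)^{-1}$ and $(1+\ell^2A)^{-1}$ are tame as maps from $L^2$ to $H_0^1$. The embedding $H_0^1\to L^2$ has Schatten norm of order $d+1$ bounded by a power of $r$. Hence $\mathcal C$ is tame in trace norm, while $\mathcal B$, $G_S$ and $G_L$ are tame in operator norm.

Where the map is the identity, the variations of the kernels $G_S$ and $G_L$ are annihilated by $\mathcal L$ in each variable. By interior elliptic regularity, they are tame in supremum norm on the accessible region. The factor $w(\rho/a)$ is tame, and therefore so is $v$.

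Apply (2.6) with $\iota=cr^{-d}/n$, and then Cauchy's inequality. This shows that $M$ is tame, the norm being the supremum of the density of $x_1$ under $|M|$ weighted by any fixed power of $n$. In particular, $\mathcal B^1$ is tame in operator norm. Moreover,

$$(1+\lambda\mathcal B^1\mathcal C)^{-1}=1-\lambda\mathcal B^1(G_L^{-1}+\mathcal B+\lambda\mathcal B^1)^{-1}$$

has norm at most $Cr^2$, because $\mathcal B+\lambda\mathcal B^1\ge0$. The second term of (2.8) is thus tame.

To differentiate the averages in the first term, use

$$\partial\,\mathbb E_{G_L}=\tfrac12\,\mathbb E_{G_L}\iint\partial G_L(x,x')\frac{\delta^2}{\delta\phi(x)\delta\phi(x')} .$$

Each $u$-derivative of $k_s(u)$ and of $\partial_sk_s(u)$ is bounded by $C(1+|u|^3)$, uniformly in $s$. Every parameter derivative is therefore a polynomial in averages $\langle\cdot\rangle_s$ of quantities bounded by powers of $r$ and of $1+\|\phi\|_{L^3}$.

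Under $\mathbb E_{G_L}$, the norm $\|\phi\|_{L^3}$ has Gaussian tails on a scale polynomial in $r$. The density $e^{-V_s}/Z_s$ is at most $\exp\mathbb E_{G_L}V_s\le\exp(Cr^C)$, by $V_s\ge0$ and Jensen's inequality. Each moment of $\|\phi\|_{L^3}$ under $\langle\cdot\rangle_s$ is consequently bounded by a power of $r$, uniformly in $s$. ∎

### 4.3. The local term

Near a point of $\partial D$, write the cavity as $x_d>f_1(x_\parallel)$, with $f_1(0)=0$ and $\nabla f_1(0)=0$. Put $t=1/R$. The wall of $RD$ is then the graph of $f_1(tx_\parallel)/t$, which is smooth in $t$ through $t=0$.

Multiply this function by a radial cutoff equal to $1$ for $|x_\parallel|\le2r$ and to $0$ for $|x_\parallel|\ge3r$. Call the product $f_{r,t}$. For large $r$ and $|t|\le r^{-3}$, Lemma 5 shows that

$$\Sigma_r(t)=\int_{-1}^r\big[F((0,y_d);D_r[f_{r,t}])-F_b1_{y_d>0}\big]\det\big(1-t\,y_df_1''(0)\big)\,dy_d$$

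is tame. By (1.3), $|\Sigma_{r+1}(t)-\Sigma_r(t)|\le Ce^{-cr}$ wherever both are defined.

Fix $k$. On the interval $|t|\le e^{-cr/k}$, the Taylor polynomials of degree $k-1$ of $\Sigma_r$ and $\Sigma_{r+1}$ differ by at most $Cr^Ce^{-cr}$. For $j<k$, their coefficients of $t^j$ therefore differ by at most $Cr^Ce^{-cr(1-j/k)}$. Each coefficient thus converges exponentially fast as $r\to\infty$. Call its limit $\tilde P_j$.

In $f_1(tx_\parallel)/t$, a Taylor coefficient of $f_1$ of order $i$ is multiplied by $t^{i-1}$. By the chain rule, the coefficient of $t^j$ in $\Sigma_r$ is a polynomial of dimension (length)$^{-j}$ in these Taylor coefficients. It is $O(d-1)$-invariant, because $F$ is invariant under isometries. Such polynomials form a finite-dimensional space, so $\tilde P_j$ is one of them.

Now take $r=\lceil\ln^2R\rceil$. Then $e^{-cr}$ is smaller than any power of $1/R$, while powers of $r$ are only logarithms. Normal coordinates along the wall and (1.3) give

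$$\int F(y;RD)\,dy=F_b|D|R^d+R^{d-1}\int_{\partial D}\Sigma_r(1/R)+O(R^{-\infty}).$$

Uniformly on $\partial D$, we have $\Sigma_r(1/R)=\sum_{j<k}\tilde P_jR^{-j}+O(R^{-k}\ln^CR)$. Expanding one order further removes the logarithm from the remainder. Adding (4.1) proves (1.5). The bulk and flat-wall coefficients are those of Section 3.

## 5. POLYGON

For a polygon, van den Berg and Srisatkunarajah$^{(15)}$ proved that

$$K(t)=\frac{|D|}{4\pi t}-\frac{|\partial D|}{8\sqrt{\pi t}}+\sum_i\frac{\pi^2-\theta_i^2}{24\pi\theta_i}+O(e^{-c/t}).$$

The calculation of Section 4.1 applies with these three terms. The remainder is at most $C\int e^{-t-cR^2/t}\,dt/t$, which is exponentially small in $R$.

For the local term, subtract from $F(y;RD)$ the bulk value $F_b1_{y\in RD}$. For each side, subtract also the profile $F_h-F_b1_{y_d>0}$, on the strip of points whose orthogonal projection falls on that side. The subtracted functions integrate exactly to an area term and a perimeter term.

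By (1.3), what remains decays exponentially with the distance to the nearest vertex. Within a distance $cR$ of a vertex, it equals the corresponding function for an infinite wedge, up to an exponentially small error. Its integral is therefore a sum of functions of the individual angles, up to $O(e^{-cR})$. This proves (1.7).

## 6. CONCLUSION

For a dilute symmetric electrolyte, the relation proposed in ref. 1 holds in the exact form (1.2), in every dimension and with no assumption of screening. The hard cores, the wall repulsion and the nonlinear part of the screening change only local coefficients. They leave the slab amplitude, the coefficient of $\ln R$ and the spectral determinant unchanged.

The proof does not cover the whole conducting phase. In two dimensions it does not reach the solvable temperature of ref. 1. Charge symmetry was used to make the field measure positive, so asymmetric electrolytes would need a substitute for that step. For plain hard or dielectric walls, the potential outside the fluid remains massless, and the exponential bound (2.2) is no longer available.
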